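\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\Gel}{\mathrm{Gel}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\av}[1]{\big\langle #1\big\rangle_t}

\title{Scaling limit of the frozen Erd\H{o}s--R\'enyi random graph\\ at total gelation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
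\maketitle

\begin{abstract}
In the frozen Erd\H{o}s--R\'enyi random graph no component may contain two cycles, and an edge between a tree and a unicycle is kept with probability $p$. The process ends in a disjoint union of unicycles. We determine the scaling limit of this final graph for every $p\in(0,1]$. With distances divided by $n^{1/3}$ and masses by $n$, its components converge in the Gromov--Hausdorff--Prokhorov sense to compact spaces of Hausdorff dimension $3$, which are explicit gluings of Brownian trees. This gives the limit law of the sizes of the unicycles and the fluid limit of each of them, answering two questions of Haas and Viau. The limit laws are mutually singular as $p$ varies and, in contrast with the case $p=1/2$, the sizes are not Poisson--Dirichlet for $p=1$. We also prove a strong form of Krapivsky's conjecture: the number of unicycles is within $O(1)$ of a Poisson variable of mean $\frac16(1+\frac1p)\ln n$.
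\end{abstract}

\tableofcontents

\section{Introduction and main results}

The frozen Erd\H{o}s--R\'enyi graph was introduced by Contat and Curien \cite{CC} in their study of parking on Cayley trees. It is a sequence $(\mathrm F_{p,n}(m),m\ge0)$ of graphs on $\{1,\dots,n\}$, depending on a parameter $p$, whose components are trees or \emph{unicycles} (components with exactly one cycle). One starts without edges. At each step a uniform pair of distinct vertices is proposed as a new edge, and
\begin{itemize}
\item it is accepted if both endpoints lie in trees, possibly the same one;
\item it is accepted with probability $p$ if exactly one endpoint lies in a unicycle;
\item it is rejected if both endpoints lie in unicycles.
\end{itemize}
As in \cite{HV}, proposing again an edge of a tree creates a cycle of length two. The union of the unicycles is the \emph{gel}, and the other components form the \emph{forest}. At the \emph{total gelation time} the last tree disappears and the graph stops changing. We call the result the \emph{final graph}.

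The gel as a whole is well understood. In the critical window $m=n/2+O(n^{2/3})$, the component sizes converge to a frozen version of Aldous' multiplicative coalescent \cite{Al97}. This is due to Contat and Curien \cite{CC} for $p=1/2$ and to Viau \cite{ViauT} in general, and the large time behavior of the limit is studied in \cite{Viau}. Haas and Viau \cite{HV} proved that the proportion of vertices in the gel at step $\lfloor nt\rfloor$ converges to $g_p(t)$, where $g_p$ vanishes on $[0,1/2]$ and is, on $[1/2,\infty)$, the inverse of $x\mapsto\frac12\sum_{k\ge0}x^k/(1+pk)$. They also found the limit law of the total gelation time.

Much less is known about the graph that the process builds. Krapivsky \cite{Kr} predicted the mean number of its components, and that the size of the largest one, divided by $n$, has a limit law. The number of unicycles, their relative sizes and their individual growth are listed as open problems in \cite[Section 7]{HV}. The first two are known only for $p=1/2$, where the final partition can be identified with that of a random mapping \cite{CC}. We know of no result on the metric structure of the final graph, even for $p=1/2$.

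We solve these problems for all $p\in(0,1]$. The main step is a scaling limit for the whole final graph. Its closest relative is the theorem of Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} on the minimum spanning tree of the complete graph, which is the final graph of the process that rejects \emph{every} cycle. Their proof uses the fact that this process has at all times the same components as the Erd\H{o}s--R\'enyi graph. The frozen model does not have this property, and for $p<1$ even its forest differs from the classical one, so we take another route.

\medskip
\noindent\textbf{Notation.} The parameter $p\in(0,1]$ is fixed and $n$ is large. The letters $c,C$ denote positive constants which depend only on $p$ and may change from line to line. We set
\[
\theta_p=\frac16\Big(1+\frac1p\Big).
\]

\subsection{Scaling limit of the final graph}

Let $\varphi$ be the density of the centered $3/2$-stable law with L\'evy measure $(2\pi)^{-1/2}y^{-5/2}\dd y$ on $(0,\infty)$. Let $(X_p(\lambda),\lambda\in\R)$ be the non-decreasing pure jump Markov process which, at time $\lambda$, jumps from $x\ge0$ to $x+y$ at rate $J(\lambda,x,y)\dd y$, where
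\begin{equation}\label{eq:J}
J(\lambda,x,y)=\frac{y/2+px}{\sqrt{2\pi y^3}}\cdot\frac{\varphi(\lambda-x-y)}{\varphi(\lambda-x)},
\end{equation}
and which satisfies $\E[X_p(\lambda)]\le1/(2\lambda^2)$ for $\lambda<0$. It is the limit of the size of the gel in the critical window, see \cite{CC,Viau,ViauT} and Proposition \ref{prop:window}.

By \emph{Brownian tree of mass $y$} we mean Aldous' continuum random tree \cite{Al93}, coded by twice the normalized Brownian excursion, with distances multiplied by $\sqrt y$ and measure multiplied by $y$. A \emph{uniform point} is a point sampled from the normalized measure.

\begin{definition}\label{def:limit}
Conditionally on $X_p$, attach to each jump time $s$ an independent Brownian tree of mass $y_s=X_p(s)-X_p(s-)$, called the \emph{block} $s$. Then, independently for each $s$:
\begin{itemize}
\item with probability $q_s=y_s/(y_s+2pX_p(s-))$, call $s$ a \emph{root} and identify two independent uniform points of its block;
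\item otherwise, choose a \emph{parent} $s'<s$ with probability $y_{s'}/X_p(s-)$, and identify a uniform point of the block $s$ with a uniform point of the block $s'$.
\end{itemize}
Let $\U^{(1)},\U^{(2)},\dots$ be the completions of the connected components of the resulting length space, ranked by decreasing length of their cycle. Let $\nu_\lambda$ be the sum of the measures of the blocks $s\le\lambda$, divided by $X_p(\lambda)$.
\end{definition}

We will see that each component contains exactly one root and that this ranking is possible. Rank in the same way the components $\U_n^{(1)},\U_n^{(2)},\dots$ of the final graph, breaking ties by order of creation. Give length $n^{-1/3}$ to each edge and mass $1/n$ to each vertex, and complete the sequence with one-point spaces of mass zero. We compare sequences of compact measured metric spaces with the distance
\[
\mathrm{dist}(\mathbf M,\mathbf M')=\sup_{i\ge1}\dd_{\mathrm{GHP}}(M_i,M_i')+\sum_{i\ge1}\big|\mathrm{mass}(M_i)-\mathrm{mass}(M'_i)\big|,
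\]
where $\dd_{\mathrm{GHP}}$ is the Gromov--Hausdorff--Prokhorov distance (see \cite{ABGM}).

\begin{theorem}\label{thm:main}
Almost surely the spaces $\U^{(i)}$ are compact. As $\lambda\to\infty$, the measures $\nu_\lambda$ converge in probability to a probability measure $\nu$ with full support on $\bigsqcup_i\U^{(i)}$. If each $\U^{(i)}$ is endowed with the restriction of $\nu$, then, for the distance $\mathrm{dist}$,
\[
\big(\U_n^{(i)}\big)_{i\ge1}\ \xrightarrow[n\to\infty]{(\mathrm d)}\ \big(\U^{(i)}\big)_{i\ge1}.
\]
\end{theorem}

The blocks have dimension $2$, like the limit of the critical random graph \cite{ABG}. Their accumulation raises the dimension by one.

\begin{theorem}\label{thm:dim}
Almost surely, every $\U^{(i)}$ has Hausdorff dimension and Minkowski dimension $3$.
\end{theorem}

The limit of the minimum spanning tree also has Minkowski dimension $3$ \cite{ABGM} and Hausdorff dimension $3$ \cite{BM}.

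\medskip
\noindent\textbf{A word on the proof.} The free forest property of \cite{CC} shows that Definition \ref{def:limit} has an exact discrete counterpart. The critical window only accounts for $O(n^{2/3})$ vertices, and the difficulty is to control all the others, uniformly in $n$. To do so we show that the forest becomes subcritical at a linear rate as soon as the window is left (Proposition \ref{prop:barrier}). Viau \cite{Viau} proved a sharper statement for the limit $X_p$, and the results of \cite{HV} cover the steps $m\ge(1/2+\e)n$, but we need the whole range in between. We cover it by a geometric sequence of times, as is done in \cite{ABR} for the minimum spanning tree. Distances and masses are then estimated along the ancestral lines of the blocks. This uses an independence property which is a standard tool for spaces built by aggregation, see Curien and Haas \cite{CH} and S\'enizergues \cite{Se}. Angel and S\'enizergues \cite{AS} glue trees along a dense set of times to describe the scaling limit of the wired minimal spanning forest of the Poisson weighted infinite tree.

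\subsection{Sizes and fluid limit of the unicycles}

Let $P_n^{(i)}$ be the proportion of vertices in $\U_n^{(i)}$, and $P^{(i)}=\nu(\U^{(i)})$. Let $C_n^{(i)}(m)$ be the size at step $m$ of the unicycle which will become $\U_n^{(i)}$, or $0$ if it does not exist yet. The next result says that the unicycles share the gel in proportions which are random but constant in time.

\begin{theorem}\label{thm:fluid}
Almost surely the $P^{(i)}$ are positive and sum to $1$. The sequence $(P_n^{(i)})_{i\ge1}$ converges in distribution in $\ell^1$ to $(P^{(i)})_{i\ge1}$, and the same holds for the decreasing rearrangements. Moreover,
\[
\sup_{t\ge0}\ \sum_{i\ge1}\bigg|\frac{C_n^{(i)}(\lfloor nt\rfloor)}{n}-P_n^{(i)}g_p(t)\bigg|\ \xrightarrow[n\to\infty]{\P}\ 0.
\]
\end{theorem}

Let $\mathsf Q_p$ be the law of the decreasing rearrangement of $(P^{(i)})_{i\ge1}$. The link with random mappings shows that $\mathsf Q_{1/2}$ is the Poisson--Dirichlet law $\mathrm{PD}(1/2)$, see \cite[Section 7]{HV}. Since $\theta_{1/2}=1/2$, one might guess that $\mathsf Q_p=\mathrm{PD}(\theta_p)$. This guess predicts correctly the number of small masses, but it is false.

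\begin{theorem}\label{thm:law}
\emph{1)} As $x\to0$, $\ \#\{i:P^{(i)}>x\}/\ln(1/x)\to\theta_p$ in probability. In particular the laws $\mathsf Q_p$, $p\in(0,1]$, are mutually singular.

\emph{2)} For $p=1$, the probability that two given vertices end in different unicycles converges to
\[
1-\E\Big[\sum_{i\ge1}\big(P^{(i)}\big)^2\Big]=\frac{2^{2/3}}3\int_0^1\frac{(1+z)^{1/3}-(1-z)^{1/3}}{z^{1/3}}\,\dd z=0.2436\ldots
\]
Consequently, there is no $\theta>0$ such that $\mathsf Q_1=\mathrm{PD}(\theta)$.
\end{theorem}

\subsection{The number of unicycles}

Let $U_{p,n}$ be the number of components of the final graph. Krapivsky \cite{Kr} conjectured that $\E[U_{p,n}]\sim\theta_p\ln n$.

\begin{theorem}\label{thm:number}
One can couple $U_{p,n}$ with a Poisson variable $Y_n$ of mean $\theta_p\ln n$ in such a way that $\E|U_{p,n}-Y_n|\le C$. In particular,
\[
\E[U_{p,n}]=\theta_p\ln n+O(1)\qquad\text{and}\qquad\frac{U_{p,n}-\theta_p\ln n}{\sqrt{\theta_p\ln n}}\ \xrightarrow[n\to\infty]{(\mathrm d)}\ \mathcal N(0,1).
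\]
\end{theorem}

The subcritical phase produces $\frac16\ln n$ unicycles. Afterwards, we show that unicycles appear at rate $1/(2p)$ when time is measured by the \emph{logarithm of the size of the gel}. As this size goes from $n^{2/3}$ to $n$, we get $\frac1{6p}\ln n$ further unicycles.

\subsection{Organization of the paper}

Section \ref{sec:blocks} decomposes the gel into blocks and gives bounds on random forests. Section \ref{sec:gel} contains the estimates on the gel which are uniform in $n$. Theorem \ref{thm:number} is proved in Section \ref{sec:number}, Theorems \ref{thm:main} and \ref{thm:fluid} in Section \ref{sec:cv}, and Theorems \ref{thm:dim} and \ref{thm:law} in Section \ref{sec:prop}. Section \ref{sec:open} lists open questions. The Appendix proves the convergence in the critical window in the form that we use.

\section{Blocks and random forests}\label{sec:blocks}

\subsection{The block decomposition}

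We work in continuous time: each pair of vertices is proposed at the rings of an independent Poisson process of rate $1/n$. This does not change the law of the final graph. Let $G(t)$ be the size of the gel at time $t$, and set
\[
V(t)=n-G(t),\qquad \delta(t)=1-\frac{tV(t)}n=\frac{tG(t)}n-(t-1).
\]
The forest is subcritical when $\delta(t)>0$. From \cite[Corollary 5.1 and Proposition 3.1]{HV} we will use the following facts:
\begin{equation}\label{eq:HV}
G(t)/n\to g_p(t/2)\ \text{ in probability, uniformly on compact sets,}
\end{equation}
the function $g_p$ is continuous and tends to $1$, and $1-t(1-g_p(t/2))$ is positive and increasing on $(1,\infty)$.

At each jump time $t_1<t_2<\cdots$ of $G$, one tree enters the gel. We call it the $j$-th \emph{block}, denote its size by $k_j$, and put $G_j=G(t_j)$, $G_0=0$. A block is a \emph{root} if it starts a new unicycle.

For $V\ge1$ and $\beta>0$, consider a random forest on $V$ labeled vertices with law proportional to $\beta^{\#\text{edges}}$. Let $K$ be the size of the tree containing a given vertex, and $\pi_{V,\beta}$ its law. We write
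\[
\av{f(K)}=\frac{V(t)}n\sum_{k\ge1}f(k)\,\pi_{V(t),t/n}(k),
\]
which is zero when $V(t)=0$, and $\langle f(K);K\le k\rangle_t$ for $\langle f(K)\mathbf 1_{\{K\le k\}}\rangle_t$. Compensators and martingales refer to the filtration generated by the gel, seen as a labeled graph. The \emph{drift} of a process is the derivative of its compensator.

\begin{proposition}\label{prop:blocks}
The process $G$ is Markov, and for $f\ge0$ the drift of $\sum_{t_j\le t}f(t_j,G_{j-1},k_j)$ is
\begin{equation}\label{eq:comp}
\Big\langle\Big(\frac{K-1}2+pG(t)\Big)f(t,G(t),K)\Big\rangle_t .
\end{equation}
Conditionally on $G$, and up to relabeling, the blocks are independent uniform labeled trees of sizes $k_j$. Independently for each $j$, with probability
\[
q_j=\frac{k_j-1}{k_j-1+2pG_{j-1}}
\]
the block $j$ is a root and receives an edge between a uniform pair of its vertices. Otherwise an edge joins a uniform vertex of this block to a uniform vertex of the union of the previous blocks.
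\end{proposition}

\begin{proof}
Fix a history of the gel up to time $t$, and let $W$ be the set of the remaining vertices. This history occurs if and only if the rings inside $W$ form a forest and a certain event holds, which depends only on the rings and coins of the other pairs. Given the history, the forest on $W$ therefore has law proportional to $(t/n)^{\#\text{edges}}$. This is the free forest property of \cite{CC}.

So the forest contains on average $V\pi_{V,t/n}(k)/k$ trees of size $k$, and all labeled trees of size $k$ in $W$ are equally likely to be present. Each of the $k(k-1)/2$ pairs inside such a tree is accepted at rate $1/n$, and each of the $kG$ pairs joining it to the gel at rate $p/n$. Hence the transition rates of the gel are the product of a factor depending only on $(t,G,k)$, given by \eqref{eq:comp}, and of the probability kernel described in the statement.
\end{proof}

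To study the critical window, set $t_n(\lambda)=1+\lambda n^{-1/3}$ and $X_n(\lambda)=n^{-2/3}G(t_n(\lambda)\vee0)$. For the block $j$, define
\[
s_j=(t_j-1)n^{1/3},\qquad y_j=n^{-2/3}k_j,\qquad w_j=k_j/G_j,
\]
and note that $q_j\le w_j/p$.

\begin{proposition}[\cite{CC,ViauT}]\label{prop:window}
The process $X_p$ exists and is unique in law, and $X_n\to X_p$ in distribution for the Skorokhod topology on compact intervals.
\end{proposition}

The conventions of \cite{CC} differ slightly from ours, so we give a proof in the Appendix.

\subsection{Estimates on random forests}

For $\mu>0$ let $B_\mu(k)=(\mu k)^{k-1}e^{-\mu k}/k!$, the probability that a Galton--Watson tree with Poisson$(\mu)$ offspring has $k$ vertices. The sequence $B_1(k)$ is decreasing, has sum $1$, and is equivalent to $(2\pi k^3)^{-1/2}$. With $\delta=1-\mu$,
\begin{equation}\label{eq:tilt}
B_\mu(k)=B_1(k)\,\mu^{-1}(\mu e^{\delta})^k,\qquad \ln(\mu e^\delta)=-\delta^2/2+O(|\delta|^3)\quad\text{for }|\delta|\le1/2 .
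\end{equation}
For $\delta>0$, the first four moments of $B_\mu$ are $\delta^{-1}$, $\delta^{-3}$, $(1+2\mu)\delta^{-5}$ and $(1+8\mu+6\mu^2)\delta^{-7}$.

\begin{lemma}\label{lem:forest}
Let $K$ have law $\pi=\pi_{V,\beta}$, and put $\mu=V\beta$ and $\delta=1-\mu$.
\begin{enumerate}
\item[\emph{1)}] $\P(K\ge k)\le C(k^{-1/2}+(\mu-1)_+)$. If $\delta>0$, then $\E[K]\le\delta^{-1}$, $\E[K^2]\le\delta^{-3}$ and $\E[K^3]\le3\delta^{-5}$.
\item[\emph{2)}] $\pi(k)\ge B_\mu(k)\,(1-\delta_+k^2/V-8k^3/V^2)$. If $\delta>0$, then $\E[K]\ge\delta^{-1}-C/(V\delta^4)$.
\item[\emph{3)}] If $V-k\ge1/\beta$, then $\pi(k)\ge B_1(k)/\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Given all the other edges, an edge is present with probability at most $\beta/(1+\beta)\le1-e^{-\beta}$. So the forest is dominated by bond percolation with parameter $1-e^{-\beta}$, and the size of a percolation cluster is dominated by that of a Poisson$(\mu)$ Galton--Watson tree. For $\mu\ge1$ this tree is infinite with probability at most $2(\mu-1)$, and $B_\mu\le B_1$. The bounds follow.

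2) Let $Z_V$ be the sum of $\beta^{\#\text{edges}}$ over the forests on $V$ vertices. By Cayley's formula,
\begin{equation}\label{eq:pi}
\pi(k)=\binom{V-1}{k-1}k^{k-2}\beta^{k-1}\frac{Z_{V-k}}{Z_V}=\frac{(\mu k)^{k-1}}{k!}\,\frac{Z_{V-k}}{Z_V}\prod_{i<k}\Big(1-\frac iV\Big).
\end{equation}
Now $Z_Ve^{-\beta V(V-1)/2}$ is the probability that a multigraph on $V$ vertices with independent Poisson$(\beta)$ multiplicities is a forest, so it is non-increasing in $V$. Hence $Z_{V-k}/Z_V\ge\exp(-\mu k+\mu k^2/(2V))$. For $k\le V/2$ the product in \eqref{eq:pi} is at least $\exp(-k^2/(2V)-k^3/V^2)$, which gives the first bound. For $k>V/2$ that bound is trivial. Summing, we get $\delta\,\E[K]\ge1-C(V\delta^3)^{-1}-C(V\delta^3)^{-2}$. This proves the second bound, which is trivial if $V\delta^3\le1$.

3) Let $(b_v)_{v\ge0}$ be the compound Poisson law with L\'evy measure $B_1(k)/(\beta k)$, $k\ge1$. By the exponential formula, $b_v$ is proportional to $Z_v/(v!\,\beta^ve^v)$. So \eqref{eq:pi} reads
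\begin{equation}\label{eq:pib}
\pi(k)=\frac{B_1(k)}\mu\cdot\frac{b_{V-k}}{b_V},\qquad\text{and}\qquad \beta v\,b_v=\sum_{k=1}^vB_1(k)b_{v-k}\quad\text{for }v\ge1 .
\end{equation}
Steutel and van Harn \cite{SvH} proved that a law on $\mathbb Z_+$ with $b_0>0$ and $vb_v=\sum_{k=1}^va_kb_{v-k}$ is unimodal as soon as $(a_k)$ is non-increasing. This applies here. At a mode $v$, the second identity in \eqref{eq:pib} gives $\beta v\le1$. So $b$ is non-increasing on $[1/\beta,\infty)$, and the first identity concludes the proof.
\end{proof}

\section{The gel from the critical window to total gelation}\label{sec:gel}

\subsection{First bounds}

For $\lambda\ge-a$, let $n^{2/3}M_a(\lambda)$ be the total size at time $t_n(\lambda)$ of the unicycles created up to time $t_n(-a)$.

\begin{lemma}\label{lem:first}
\begin{enumerate}
\item[\emph{1)}] $\E[G(t)]\le\frac12(1-t)^{-2}$ for $t<1$, and $\E[X_n(\lambda)]\le C\lambda$ for $\lambda\ge1$.
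\item[\emph{2)}] $\P\big(1+G(1-\e)\le x\e^{-2}\big)\le Cx^c$ for $x>0$ and $n^{-1/3}\le\e\le1/8$.
\item[\emph{3)}] $\E\big[\sum_jw_j\mathbf 1_{\{|s_j|\le\lambda,\ y_j\le\kappa\}}\big]\le C(\lambda\sqrt\kappa+\lambda^2\kappa)$ for $\lambda,\kappa>0$.
\item[\emph{4)}] $\E[M_a(-b)]\le1/(2ab)$ for $0<b<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) When $\delta>0$, the drift of $G$ is at most $\frac12\delta^{-3}+G/\delta$ by \eqref{eq:comp} and Lemma \ref{lem:forest}. For $t<1$ we have $\delta\ge1-t$, and the first bound follows from Gr\"onwall's lemma.

For the second, let $h=4\lambda n^{2/3}$. If $t\in[t_n(-1),t_n(\lambda)]$ and $G(t)\ge h$, then $\delta\ge G/(4n)\ge n^{-1/3}$, so the drift is at most $5n$. The jumps made from above $h$ during this interval thus have a total mean of at most $10\lambda n^{2/3}$. The jump which crosses $h$ is bounded by the size of the largest component in the graph of all the rings up to time $t_n(\lambda)$. The domination used in Lemma \ref{lem:forest} 1) shows that this size has mean at most $n^{2/3}+Cn(n^{-1/3}+\lambda n^{-1/3})$. Since $\E[G(t_n(-1))]\le n^{2/3}$, we are done.

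2) We may assume that $\e^2\le x\le2^{-8}$. Let $t=1-u$ with $4\e\le u\le\e/(4\sqrt x)$, and suppose that $G(t)\le x\e^{-2}$. Then $G(t)\le\e n$, so $V\ge n/2$ and $u\le\delta\le2u\le1/2$. Since $u^3n\ge64$, Lemma \ref{lem:forest} 2) and \eqref{eq:tilt} give $\pi(k)\ge ck^{-3/2}$ for $k\in[u^{-2},2u^{-2}]$. Blocks of these sizes therefore arrive at rate at least $c/u$, and each of them is larger than $x\e^{-2}$. The probability that we want is thus at most $\exp(-c\int\dd u/u)=(16\sqrt x)^c$.

3) By Lemma \ref{lem:forest} 1), for every real $k>0$,
\begin{equation}\label{eq:trunc}
\av{K\wedge k}\le C\big(\sqrt k+k(t-1)_+\big).
\end{equation}
By \eqref{eq:comp}, the sum of the $w_j$ with $k_j\le k$ has drift at most $\langle K;K\le k\rangle_t$. Take $k=\kappa n^{2/3}$ and integrate.

4) The total size $M$ of a given set of unicycles has drift $pM\langle K\rangle_t$, which is at most $M/(1-t)$ for $t<1$. So $\E[M_a(-b)]\le(a/b)\E[X_n(-a)]$, and we use 1).
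\end{proof}

\subsection{The forest is subcritical after the window}

For $t>1$ put $u(t)=\min(t-1,1)$.

\begin{proposition}\label{prop:barrier}
There are $\e_0,c_0\in(0,1/2)$, depending only on $p$, such that for all $\lambda\ge1$,
\[
\P\big(\exists\,t\in[t_n(\lambda),1+\e_0]:\ \delta(t)<c_0u(t)\big)\le C\lambda^{-c},
\]
and such that $\P\big(\exists\,t\ge1+\e_0:\ \delta(t)<c_0u(t)\big)\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $\ell(t)=(1+p/2)(t-1)n$. We show that below the line $\ell$ the gel grows at least like $(t-1)^{3/2}$, so that it catches up with this line and then stays close to it or above it.

\emph{Step 1: the drift.} We claim that there are $L,\lambda_0,\e_0>0$ such that
\begin{equation}\label{eq:drift}
p\av{K;K\le L\e^{-2}}\ge\frac{1.8}\e\qquad\text{if }\ \e=t-1\in[\lambda_0n^{-1/3},2\e_0]\ \text{ and }\ G(t)\le\ell(t).
\end{equation}
Let $a=0.51p$. For small $\e_0$ we have $-\e\le\delta\le a\e$ and $V/n=1-O(\e)$. Fix $L$. Then, uniformly in $k\le L\e^{-2}$,
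\[
\pi(k)\ge(1-o(1))\,B_1(k)e^{-ka^2\e^2/2},
\]
where $o(1)$ refers to $\e_0\to0$ and $\lambda_0\to\infty$. Indeed, if $\delta\ge-a\e$, this follows from Lemma \ref{lem:forest} 2) and \eqref{eq:tilt}. Otherwise $V-n/t\ge a\e n/2\ge L\e^{-2}$, and it follows from Lemma \ref{lem:forest} 3). Consequently,
\[
\e\av{K;K\le L\e^{-2}}\ge(1-o(1))\int_0^L\frac{e^{-a^2y/2}}{\sqrt{2\pi y}}\,\dd y .
\]
As $L\to\infty$ the integral tends to $1/a>1.9/p$, and \eqref{eq:drift} follows.

\emph{Step 2: one dyadic interval.} Let $\lambda\in[\lambda_0,\e_0n^{1/3}]$, $\e=\lambda n^{-1/3}$, $I=[1+\e,1+2\e]$ and $g=\lambda^{-1/2}n^{2/3}$. For $t\in I$ define
\[
\Sigma(t)=\sum_{1+\e<t_j\le t}\ln\Big(\frac{G_j}{G_{j-1}}\Big)\mathbf 1_{\{k_j\le L\e^{-2},\ G_{j-1}\ge g\}} .
\]
In this sum $k_j/G_{j-1}\le L\lambda^{-3/2}$, which is small if $\lambda_0$ is large. By \eqref{eq:comp} and \eqref{eq:drift}, the drift of $\Sigma$ is at least $1.5/(t-1)$ whenever $g\le G(t)\le\ell(t)$. By Lemma \ref{lem:forest} 1), the predictable quadratic variation of its martingale part is at most
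\[
\frac2g\int_I\av{K^2;K\le L\e^{-2}}\,\dd t\le\frac C{g\e^2}=C\lambda^{-3/2}.
\]
Let $\eta=p/100$, and call $\lambda$ \emph{good} if this martingale stays in $[-\eta,\eta]$. By Doob's inequality, $\lambda$ is good with probability at least $1-C\lambda^{-3/2}$.

Set $R(t)=\ln(G(t)/\ell(t))$. If $\lambda$ is good and $G(1+\e)\ge g$, then
\begin{equation}\label{eq:R}
R(t)\ge\min\Big(R(1+\e)+\frac12\ln\frac{t-1}\e\,,\ 0\Big)-2\eta,\qquad t\in I .
\end{equation}
To see this, note that $R(t)-R(t')\ge\frac12\ln\frac{t-1}{t'-1}-2\eta$ whenever $R<0$ on $(t',t]\subset I$. Take $t'=1+\e$ if $R<0$ on $[1+\e,t]$. Otherwise take for $t'$ the supremum of the times up to $t$ at which $R\ge0$. Then $R(t')\ge0$, because $R$ has no negative jumps.

\emph{Step 3: iteration.} By Step 2 and Lemma \ref{lem:first} 2), with probability at least $1-C\lambda^{-c}$, we have $G(1)\ge\lambda^{-1/2}n^{2/3}$ and all the numbers $2^i\lambda\le\e_0n^{1/3}$, $i\ge0$, are good. Let $R_i=R(t_n(2^i\lambda))$. On this event $R_0\ge-\ln(1.5\lambda^{3/2})$, and \eqref{eq:R} gives $R_{i+1}\ge\min(R_i+1/4,-2\eta)$. Hence $R_i\ge-2\eta$ for $i\ge6\ln\lambda+2$. Using \eqref{eq:R} again, and taking $\lambda_0$ large, we get $R\ge-4\eta$ on $[t_n(\lambda^6),1+\e_0]$. On this interval $G(t)\ge(1+p/4)(t-1)n$, and so $\delta(t)\ge p(t-1)/4$. Renaming $\lambda^6$ as $\lambda$ proves the first assertion for any $c_0\le p/4$.

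\emph{Step 4: late times.} Choose $c_0\le p/4$ smaller than the value of $1-t(1-g_p(t/2))$ at $t=1+\e_0$. Then \eqref{eq:HV} takes care of every bounded interval $[1+\e_0,T]$. Fix $t_*$ with $g_p(t_*/2)>1/2$, so that $\P(G(t_*)\ge n/2)\to1$. The drift of $G$ is at least $pGV/n$, whence $\E[V(t);G(t_*)\ge n/2]\le ne^{-p(t-t_*)/2}$ for $t\ge t_*$. If $\delta<1/2$ somewhere in $[i,i+1]$, then $V(i)>n/(2i+2)$. By Markov's inequality, the probability that $G(t_*)\ge n/2$ and that this happens for some integer $i\ge T$ tends to $0$ as $T\to\infty$, uniformly in $n$.
\end{proof}

\subsection{Consequences for the blocks}

Call the block $j$ \emph{regular} if $t_j>1$ and $\delta(t_j-)\ge c_0u(t_j)$. Note that, for $t>1$,
\begin{equation}\label{eq:Glow}
\delta(t)\ge0\quad\Longrightarrow\quad G(t)\ge nu(t)/2 .
\end{equation}

\begin{lemma}\label{lem:squares}
For $1\le\lambda\le n^{1/3}$, with sums over the regular blocks such that $s_j>\lambda$,
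\[
\E\Big[\sum y_j^2\Big]\le\frac C\lambda,\qquad\E\Big[\sum(k_j/G_{j-1})^2\Big]\le\frac C{\lambda^3}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:comp} and Lemma \ref{lem:forest} 1), the sum of $k_j^2$ over the regular blocks has drift at most $C(V/n)(u^{-5}+Gu^{-3})\mathbf 1_{\{\delta\ge0\}}$. On $[t_n(\lambda),2]$ we have $\E[G(t)]\le Cnu(t)$, so this interval contributes at most $Cn^{4/3}/\lambda$. On $[2,\infty)$ the drift is at most $CGV/n$ by \eqref{eq:Glow}, hence at most $C$ times the drift of $G$. This interval contributes at most $Cn\le Cn^{4/3}/\lambda$. The first bound follows.

For the second, cut the sum at the values $2^i\lambda\le n^{1/3}$. By \eqref{eq:Glow}, $G_{j-1}\ge2^{i-1}\lambda n^{2/3}$ in the $i$-th piece, whose mean is therefore at most $C(2^i\lambda)^{-3}$.
\end{proof}

Set $S(\lambda)=\sum_{s_j>\lambda}w_j^2$ and $N(\kappa)=\#\{j:y_j>\kappa\}$.

\begin{corollary}\label{cor:star}
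Let $\eta>0$. With a probability tending to $1$ as $n\to\infty$ and then $\lambda_1\to\infty$, we have for all $\lambda\in[\lambda_1,n^{1/3}]$
\begin{equation}\label{eq:star}
\frac\lambda2\le X_n(\lambda)\le\lambda^{1+\eta},\qquad\sum_{s_j>\lambda}y_j^2\le\lambda^{-1+\eta},\qquad S(\lambda)\le\lambda^{-3+\eta},\qquad N(\lambda^{-2})\le\lambda^{3+\eta}.
\end{equation}
The last bound also holds for $\lambda>n^{1/3}$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:barrier} we may assume that $\delta\ge c_0u$ from time $t_n(\lambda_1/2)$ on. Then all later blocks are regular, and $X_n(\lambda)\ge\lambda/2$ by \eqref{eq:Glow}. By Markov's inequality and Lemmas \ref{lem:first} and \ref{lem:squares}, the first three upper bounds hold with $\eta/2$ in place of $\eta$ at all the relevant powers of $2$, except with probability $O(\lambda_1^{-\eta/2})$. By monotonicity they extend to all $\lambda$, up to a constant factor. Finally, $N(\lambda^{-2})\le\lambda^2X_n(\lambda)+\lambda^4\sum_{s_j>\lambda}y_j^2$, and there are at most $n$ blocks.
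\end{proof}

\section{The number of unicycles}\label{sec:number}

By Proposition \ref{prop:blocks}, the number of unicycles at time $t$ and the process $\sum_{t_j\le t}q_j$ have the same compensator,
\[
\A(t)=\frac12\int_0^t\langle K-1\rangle_v\,\dd v .
\]

\begin{proposition}\label{prop:A}
Let $\tau=t_n(-1)$. For deterministic times $0\le t'\le\tau\le t''\le\infty$,
\[
\E\Big|\A(\tau)-\A(t')-\frac12\ln\big((1-t')n^{1/3}\big)\Big|\le C,\qquad
\E\Big|\A(t'')-\A(\tau)-\frac1{2p}\ln\frac{1+G(t'')}{n^{2/3}}\Big|\le C .
\]
\end{proposition}

\begin{proof}
For $t<1$ we have $1-t\le\delta(t)\le1-t+G(t)/n$, so Lemma \ref{lem:forest} gives
\[
0\le\frac1{1-t}-\langle K\rangle_t\le\frac{2G(t)}{n(1-t)^2}+\frac C{n(1-t)^4}.
\]
By Lemma \ref{lem:first} the right-hand side has mean at most $Cn^{-1}(1-t)^{-4}$, whose integral over $[0,\tau]$ is bounded. This proves the first bound.

For the second, set
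\[
\Delta_j=\ln\frac{1+G_j}{1+G_{j-1}},\qquad v_j=\frac{k_j}{1+G_j}=1-e^{-\Delta_j},\qquad \mathcal E=\sum_{t_j>\tau}\Big(\Delta_j\wedge\Delta_j^2+\frac1{1+G_j}\Big).
\]
Since $k_1\ge2$, the denominator of $q_j$ is at least $c(1+G_j)$. Hence
\[
q_j=\frac{v_j}{v_j+2p(1-v_j)}+O\Big(\frac1{1+G_j}\Big).
\]
The first term lies in $[0,1]$ and equals $\Delta_j/(2p)+O(\Delta_j^2)$. Therefore
\begin{equation}\label{eq:err}
\sum_{t_j>\tau}\Big(\Big|q_j-\frac{\Delta_j}{2p}\Big|+q_j^2\Big)\le C\mathcal E .
\end{equation}
Moreover, by Lemma \ref{lem:first} 1) and 2),
\begin{equation}\label{eq:logG}
\E\Big|\ln\frac{1+G(\tau)}{n^{2/3}}\Big|\le C .
\end{equation}
Suppose that $\E[\mathcal E]\le C$. By \eqref{eq:err}, the martingale $\sum_{\tau<t_j\le t}q_j-\A(t)+\A(\tau)$ has $L^2$ norm at most $C$, and we may replace $q_j$ by $\Delta_j/(2p)$ at a bounded cost in $L^1$. The sum of the $\Delta_j$ telescopes, and \eqref{eq:logG} gives the result.

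It remains to bound $\E[\mathcal E]$. Let $\Lambda$ be the smallest $\lambda\ge1$ such that all blocks with $t_n(\lambda)<t_j\le1+\e_0$ are regular. By Proposition \ref{prop:barrier}, $\P(\Lambda>x)\le Cx^{-c}$.
\begin{itemize}
\item We have $\P(X_n(\Lambda)>x^2)\le\P(\Lambda>x)+C/x$ for $x\ge1$. With \eqref{eq:logG}, this shows that the sum of the $\Delta_j$ over $\tau<t_j\le t_n(\Lambda)$ has bounded mean.
\item Since $\Delta_j\le k_j/G_{j-1}$, the sum of the $\Delta_j^2$ over $t_n(\Lambda)<t_j\le1+\e_0$ has bounded mean by Lemma \ref{lem:squares}.
\item By \eqref{eq:comp}, the sum of the $1/(1+G_j)$ has drift at most $1$, so its mean up to time $1+\e_0$ is at most $2$.
\item Since $1/(1+G_j)\le v_j\le\Delta_j$, the blocks with $t_j>1+\e_0$ contribute at most $2\ln\frac{1+n}{1+G(1+\e_0)}$ to $\mathcal E$. This is always at most $2\ln(1+n)$. By \eqref{eq:Glow} and Proposition \ref{prop:barrier} with $\lambda=\e_0n^{1/3}$, it is at most $C$ outside an event of probability $Cn^{-c}$.\qedhere
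\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:number}]
With $t'=0$ and $t''=\infty$, Proposition \ref{prop:A} gives $\E|\A(\infty)-\theta_p\ln n|\le C$. A counting process with a continuous compensator is a time-changed Poisson process. So, on an extension of the probability space, $U_{p,n}=Y(\A(\infty))$, where $Y$ is a rate one Poisson process in a filtration for which $\A(\infty)$ is a stopping time. By optional stopping,
\[
\E\big|Y(\A(\infty))-Y(\theta_p\ln n)\big|=\E\big|\A(\infty)-\theta_p\ln n\big|\le C.\qedhere
\]
\end{proof}

\section{Convergence to the scaling limit}\label{sec:cv}

We treat together the rescaled final graph (the \emph{discrete model}, $X=X_n$) and the space of Definition \ref{def:limit} (the \emph{limit model}, $X=X_p$). In both, the blocks are indexed by the jump times $s$ of $X$. The block $s$ has mass $y_s$ and is a root with probability $q_s\le w_s/p$, where $w_s=y_s/X(s)$. The quantities $S(\lambda)$ and $N(\kappa)$ are defined as before. We let $\Gel_\lambda$ be the union of the blocks $s\le\lambda$, with their gluings, and $\nu_\lambda$ its uniform probability measure when $X(\lambda)>0$. In the discrete model $\nu_\infty$ is the uniform measure on the $n$ vertices. Distinct components are at infinite distance.

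\subsection{Ancestral lines}\label{sec:lines}

Condition on $X$. The \emph{ancestral line} of a block, or of a point of this block, consists of the block itself, its parent, its grandparent, and so on. It is obtained from the Markov chain which moves from $s$ to $s'<s$ with probability $y_{s'}/X(s-)$, by killing this chain with probability $q_s$ after a visit to $s$.

Consider the chain without killing, and $\lambda$ with $X(\lambda)>0$. From any state $s>\lambda$ it enters $(-\infty,\lambda]$ at the next step with probability $X(\lambda)/X(s-)$, so it gets there in finitely many steps. The form of the transitions shows the following.
\begin{equation}\label{eq:entrance}
\text{The entrance point in $(-\infty,\lambda]$ has law $(y_s/X(\lambda))_{s\le\lambda}$ and is independent of the previous path.}
\end{equation}
Taking for $\lambda$ a jump time, we see that the chain visits the blocks $s$ below its starting point \emph{independently, with probabilities $w_s$}. If it starts from the block of a point of law $\nu_\lambda$, this holds for all $s\le\lambda$.

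\begin{lemma}\label{lem:limit}
In the limit model, Lemma \ref{lem:first} 3) holds. Almost surely, $X_p$ is positive on $\R$, for each $\eta>0$ it satisfies \eqref{eq:star} for all large $\lambda$, and all ancestral lines are finite.
\end{lemma}

\begin{proof}
By Skorokhod's representation we may assume that $X_n\to X_p$ almost surely. Each jump of $X_p$ is then the limit of a jump of $X_n$, with convergence of the times and of the values before and after the jump. Lemma \ref{lem:first} 3) and \eqref{eq:star} pass to the limit by Fatou's lemma, and positivity follows from Lemma \ref{lem:first} 2).

Given $X$, the line of a point of law $\nu_{-1}$ reaches $(-\infty,-a]$ without being killed with probability $\Pi_a=\prod_{-a<s\le-1}(1-w_sq_s)$. In the discrete model, $\E[X_n(-1)\Pi_a]=\E[M_a(-1)]\le1/(2a)$. The discrete product converges in probability to the limiting one, since the small jumps are negligible by Lemma \ref{lem:first} 3). So $\E[X_p(-1)\Pi_a]\le1/(2a)$, and $\Pi_a\to0$ almost surely as $a\to\infty$. By \eqref{eq:entrance}, every line is killed after finitely many steps.
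\end{proof}

Thus each component of the limit model contains exactly one root. There are infinitely many components, since there are roots before any given time.

\subsection{Distances and masses}

Let $h_s$ be the diameter of the tree of the block $s$, before any cycle is closed, to which we add $n^{-1/3}$ in the discrete model. Set
\[
H(\kappa)=\sup\ \sum_s h_s\mathbf 1_{\{y_s\le\kappa\}},
\]
where the sum is over the blocks of an ancestral line and the supremum is over all lines.

\begin{lemma}\label{lem:height}
For each $L$ there is $C_L$ such that, in both models, if $N(\kappa)\le L\kappa^{-2}$ for all $\kappa\le1$, then
\[
\E[H(\kappa)\mid X]\le C_L\sqrt\kappa\,\ln^2(2/\kappa),\qquad\kappa\le1 .
\]
\end{lemma}

\begin{proof}
Condition on $X$. For $l\ge0$, let the class $l$ consist of the blocks with $2^{-l-1}<y_s\le2^{-l}$. It has $N_l\le L4^{l+1}$ elements, and the $i$-th of them in chronological order satisfies $w_s\le2/i$. For $s$ in this class, let $Z_s$ be the number of its strict ancestors in the same class. By independence of the visits,
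\[
\E[2^{Z_s}]\le\prod_{i\le N_l}\Big(1+\frac2i\Big)\le(N_l+2)^2 .
\]
Summing over $s$ and using Jensen's inequality, we get $\E[1+\max_sZ_s]\le C_L(l+1)$.

The variables $h_s/\sqrt{y_s}$ have uniformly sub-Gaussian tails, by \cite{ADJ} for uniform labeled trees and hence also for the Brownian tree. So $\E[\max_sh_s]\le C_L(l+1)2^{-l/2}$, the maximum being again over the class $l$. The two maxima are independent, and the class $l$ contributes at most $(1+\max_sZ_s)\max_sh_s$ to any line. It remains to sum over the $l$ such that $2^{-l-1}<\kappa$.
\end{proof}

If the line of a point reaches $\Gel_\lambda$, the point has a unique nearest point in $\Gel_\lambda$, its \emph{projection}. For $A\subset\Gel_\lambda$, let $\widehat A$ be the set of points whose projection exists and lies in $A$.

\begin{lemma}\label{lem:mass}
Condition on $X$ and $\Gel_\lambda$, with $X(\lambda)>0$. Let $\lambda'>\lambda$, where $\lambda'=\infty$ is allowed in the discrete model. The lines of two independent points of law $\nu_{\lambda'}$ share a block $s>\lambda$ with probability at most $S(\lambda)$. For a Borel set $A\subset\Gel_\lambda$, with $F=\nu_\lambda(A)$,
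\[
F\Big(1-\frac{S(\lambda)}p\Big)\le\E\big[\nu_{\lambda'}(\widehat A)\big]\le F,\qquad\E\Big[\big(\nu_{\lambda'}(\widehat A)-F\big)^2\Big]\le\frac3p\,F\,S(\lambda).
\]
\end{lemma}

\begin{proof}
We can build the two lines from two independent chains, by letting the second line follow the first one as soon as it hits it. Above $\lambda$, the two chains have a common state with probability at most $\sum_{s>\lambda}w_s^2=S(\lambda)$, and each of them is killed with probability at most $\sum_{s>\lambda}w_sq_s\le S(\lambda)/p$.

Let $\xi_1,\xi_2$ be uniform points in the blocks where the two chains, without killing, enter $(-\infty,\lambda]$. By \eqref{eq:entrance} they are independent, have law $\nu_\lambda$, and are independent of all that happens above $\lambda$. The first point projects to $\xi_1$ unless its line is killed above $\lambda$, which gives the bounds on the mean. If both points lie in $\widehat A$, then $\xi_1\in A$, and either $\xi_2\in A$ or the chains meet above $\lambda$. So $\E[\nu_{\lambda'}(\widehat A)^2]\le F^2+FS(\lambda)$, and we conclude by expanding the square.
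\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let the \emph{skeleton} $\Sk_\kappa$ be the union of the blocks of mass larger than $\kappa$ and of their ancestors. A component which meets $\Sk_\kappa$ lies within distance $H(\kappa)$ of it. Any other component has diameter at most $2H(\kappa)$ and a cycle of length at most $H(\kappa)$. By Corollary \ref{cor:star} and Lemmas \ref{lem:limit} and \ref{lem:height}, $H(\kappa)\to0$ almost surely as $\kappa\to0$ in the limit model, and in probability as $n\to\infty$ and then $\kappa\to0$ in the discrete model.

\medskip
\noindent\emph{Step 1: compactness.} In the limit model $\Sk_\kappa$ has finitely many blocks, by Lemma \ref{lem:limit}. Hence the completed components are compact, and only finitely many cycles are longer than a given positive number. Given $X_p$ and the set of roots, the lengths of the cycles are independent and have densities. So they are distinct, and the ranking of Definition \ref{def:limit} makes sense.

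\medskip
\noindent\emph{Step 2: convergence of the skeletons.} Fix $\kappa$ and $\lambda$, and assume again that $X_n\to X_p$ almost surely. By Lemma \ref{lem:first} 1) and the second bound in \eqref{eq:star}, the times of the jumps of $X_n$ larger than $\kappa$ are tight. So, with probability tending to $1$, these jumps correspond exactly to the jumps of $X_p$ larger than $\kappa$.

Given $X_p$, the genealogy of $\Sk_\kappa$ takes countably many values, all finite. The probability of each value is a finite product of factors $q_s$ and $(1-q_s)y_{s'}/X_p(s-)$, and it is the limit of the corresponding discrete probability. We can thus couple the two genealogies so that they agree with probability tending to $1$.

By Aldous' theorem \cite{Al93}, a uniform labeled tree of size $k$, with distances divided by $\sqrt k$, its uniform probability measure and finitely many uniform points, converges to the Brownian tree in the marked Gromov--Hausdorff--Prokhorov sense. Identifying marked points is continuous for this topology \cite{ABGM}. Therefore the components of $\Sk_\kappa$, with the restrictions of $\nu_\lambda$, converge jointly in distribution, together with the lengths of their cycles. Let $\mathbf Z^{\lambda,\kappa}$ be the sequence of these components ranked by decreasing cycle length. As the limiting lengths are distinct, the discrete $\mathbf Z^{\lambda,\kappa}$ converges in distribution to the limiting one.

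\medskip
\noindent\emph{Step 3: the measures stabilize.} For two finite measures $\sigma,\sigma'$ on the union of the components $\U$, let
\[
\rho(\sigma,\sigma')=\sup_\U\dd_{\mathrm P}(\sigma|_\U,\sigma'|_\U)+\sum_\U|\sigma(\U)-\sigma'(\U)|,
\]
where $\dd_{\mathrm P}$ is the Prokhorov distance. Fix $\eta>0$. Call an event \emph{likely} if it has probability at least $1-C\eta$ in the limit model, and in the discrete model for all large $n$. We claim that for every large enough $\lambda$,
\begin{equation}\label{eq:stab}
\rho(\nu_\lambda,\nu_{\lambda'})\le C\eta\ \text{ is likely, uniformly in }\lambda'>\lambda .
\end{equation}

Choose $\lambda_1$ such that $X(\lambda_1)>0$ and $S(\lambda_1)\le\eta^3$ are likely. Next choose $\kappa$ such that, likely, $H(\kappa)\le\eta$ and the blocks of mass larger than $\kappa$ have total $\nu_{\lambda_1}$-measure at least $1-\eta$. This is possible because $X_p(\lambda_1)$ is positive and is the sum of the jumps up to $\lambda_1$. By Lemma \ref{lem:mass}, for each $\lambda'\ge\lambda_1$, the components which miss $\Sk_\kappa$ likely have total $\nu_{\lambda'}$-measure at most $2\eta$.

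By Step 2 there is $D$ such that $\Sk_\kappa$ can likely be split into $D$ Borel sets of diameter at most $\eta$. Take $\lambda\ge\lambda_1$ so large that $\Sk_\kappa\subset\Gel_\lambda$ and $S(\lambda)\le\eta^4/D$ are likely. Let $A_i$ be the set of points of $\Gel_\lambda$ whose projection on $\Sk_\kappa$ lies in the $i$-th of these sets. The $\widehat A_i$ likely have diameter at most $3\eta$, and they partition the blocks of the components which meet $\Sk_\kappa$. By Lemma \ref{lem:mass} and the Cauchy--Schwarz inequality,
\[
\E\Big[\sum_{i\le D}\big|\nu_{\lambda'}(\widehat A_i)-\nu_\lambda(A_i)\big|\ \Big|\ X,\Gel_\lambda\Big]\le\sqrt{3DS(\lambda)/p}\le C\eta^2 .
\]
So this sum is likely at most $\eta$, and \eqref{eq:stab} follows.

In the limit model $\rho$ is a complete distance. So \eqref{eq:stab} shows that $\nu_\lambda$ converges in probability for $\rho$ to a probability measure $\nu$, and \eqref{eq:stab} remains true with $\nu$ in place of $\nu_{\lambda'}$.

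\medskip
\noindent\emph{Step 4: conclusion.} Let $\mathbf Z$ denote $(\U_n^{(i)})_i$ or $(\U^{(i)})_i$, and let $\mathbf Z^\lambda$ be the same sequence of spaces endowed with $\nu_\lambda$. Fix $\lambda$ as in \eqref{eq:stab}, so that $\mathrm{dist}(\mathbf Z,\mathbf Z^\lambda)\le C\eta$ is likely. Choose $\kappa_1$ such that $H(\kappa_1)\le\eta$ and $\nu_\lambda(\Sk_{\kappa_1})\ge1-\eta$ are likely. Then choose $\kappa<\kappa_1$ such that, likely, all the cycles of $\Sk_{\kappa_1}$ are longer than $H(\kappa)$, which is possible by Step 2.

On these events, the components which meet $\Sk_{\kappa_1}$ have the same ranks in $\mathbf Z^\lambda$ and in $\mathbf Z^{\lambda,\kappa}$. In both sequences the other components have diameters at most $2\eta$ and total mass at most $\eta$. Hence $\mathrm{dist}(\mathbf Z,\mathbf Z^{\lambda,\kappa})\le C\eta$ is likely. Since $\eta$ is arbitrary, Step 2 gives the convergence in distribution.

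\medskip
\noindent\emph{Step 5: the support of $\nu$.} Let $x$ be a point of a block, taken in a countable dense family, and let $r>0$. The ball $B(x,r)$ has a positive mass $a$ in this block. For large $\lambda$, the set $A=B(x,r)\cap\Gel_\lambda$ satisfies $\nu_\lambda(A)\ge a/X_p(\lambda)$. It also satisfies $\widehat A\subset B(x,2r)$, because $\sup_{s>\lambda}y_s\to0$ and $H(\kappa)\to0$. By Lemma \ref{lem:mass}, for every $\lambda'>\lambda$, the conditional probability that $\nu_{\lambda'}(\widehat A)<\nu_\lambda(A)/2$ is at most $CS(\lambda)X_p(\lambda)/a$. By \eqref{eq:star} this tends to $0$ as $\lambda\to\infty$. Letting $\lambda'\to\infty$ and then $\lambda\to\infty$, we see that the closure of $B(x,2r)$ has positive $\nu$-measure almost surely. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:fluid}}

Only the last assertion is not a direct consequence of Theorem \ref{thm:main}. Let $\mathbf C(t)$ be the sequence of the sizes of the unicycles at the continuous time $t$, and $\mathbf P_n=(P_n^{(i)})_i$. Fix $t>1$. Applying \eqref{eq:stab} with $\lambda'=(t-1)n^{1/3}$ and with $\lambda'=\infty$, we get $\|\mathbf C(t)/G(t)-\mathbf P_n\|_1\to0$ in probability. By \eqref{eq:HV},
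\[
\big\|\mathbf C(t)/n-g_p(t/2)\mathbf P_n\big\|_1\to0\quad\text{in probability,}
\]
and this is also true for $t\le1$. Since $\|\mathbf C(t)-\mathbf C(t')\|_1=|G(t)-G(t')|$, and $g_p$ is continuous with limit $1$, the convergence is uniform in $t\ge0$. Finally, the ring number $\lfloor nt\rfloor$ occurs at time $2t+o(1)$ in probability, uniformly on compact sets, and large $t$ are handled by monotonicity. \hfill$\square$

\section{Properties of the limit}\label{sec:prop}

\subsection{Proof of Theorem \ref{thm:dim}}

Fix a small $\eta>0$ and condition on $X_p$, which satisfies \eqref{eq:star} for large $\lambda$.

\medskip
\noindent\emph{Upper bound.} The Brownian excursion is H\"older continuous of every order smaller than $1/2$, with a H\"older constant having all moments. So a block of mass $y>\kappa$ can be covered by a number of balls of radius $\sqrt\kappa$ whose mean is $O((y/\kappa)^{1+\eta})$. Since $N(y)=O(y^{-3/2-\eta})$, the sum of these means over the blocks of mass larger than $\kappa$ is $O(\kappa^{-3/2-\eta})$. Following its ancestral line, we see that every point of $\U^{(i)}$ is within distance $H(\kappa)$ of such a block or of a fixed point of the root. Now use Lemma \ref{lem:height}, Markov's inequality and the Borel--Cantelli lemma along $\kappa=2^{-l}$. Almost surely, for large $l$, the space $\U^{(i)}$ is covered by $\kappa^{-3/2-2\eta}$ balls of radius $\kappa^{1/2-\eta}$. Letting $\eta\to0$, its upper Minkowski dimension is at most $3$.

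\medskip
\noindent\emph{Lower bound.} For $\lambda=2^l$ set $\Lambda=\lambda^{1+2\eta}$, $\kappa=\lambda^{-2-6\eta}$ and $r=\lambda^{-1-4\eta}$. Take a point $x$ of law $\nu_{\lambda'}$ with $\lambda'>\Lambda$, and let $s$ be the entrance point of its chain in $(-\infty,\Lambda]$. Suppose that $s>\lambda$ and $y_s>\kappa$. Then either $\dd(x,\Gel_\lambda)=\infty$, or every path from $x$ to $\Gel_\lambda$ crosses the Brownian tree $s$ between two independent uniform points. Their distance is $\sqrt{y_s}$ times a Rayleigh variable, so it is less than $2r$ with probability at most $2r^2/\kappa$. By \eqref{eq:entrance},
\begin{equation}\label{eq:dim1}
\E\big[\nu_{\lambda'}\{x:\dd(x,\Gel_\lambda)<2r\}\big]\le\frac{X_p(\lambda)}{X_p(\Lambda)}+\sum_{\lambda<s\le\Lambda}w_s\mathbf 1_{\{y_s\le\kappa\}}+\frac{2r^2}\kappa .
\end{equation}
Next, if $\dd(x,x')<r<\dd(x,\Gel_\lambda)$, the lines of $x$ and $x'$ share a block $s>\lambda$. By Lemma \ref{lem:mass},
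\begin{equation}\label{eq:dim2}
\E\big[\nu_{\lambda'}^{\otimes2}\{(x,x'):\dd(x,x')<r<\dd(x,\Gel_\lambda)\}\big]\le S(\lambda).
\end{equation}
Both sets are open, so by Fatou's lemma both bounds hold for $\nu$.

The right-hand side of \eqref{eq:dim1} is almost surely summable in $l$. Indeed, its first and last terms are $O(\lambda^{-\eta})$, and by Lemma \ref{lem:limit} the unconditional mean of the middle term is $O(\lambda^{-\eta})$. So for $\nu$-almost every $x$ we have $\dd(x,\Gel_\lambda)\ge2r$ for large $l$. Then \eqref{eq:dim2}, the bound $S(\lambda)\le\lambda^{-3+\eta}$ and the Borel--Cantelli lemma show that, for $\nu$-almost every $x$, we have $\nu(B(x,r))\le\lambda^{-3+2\eta}$ for large $l$. Since $\nu(\U^{(i)})>0$, the mass distribution principle gives $\dim_{\mathrm H}\U^{(i)}\ge(3-2\eta)/(1+4\eta)$. We let $\eta\to0$. \hfill$\square$

\subsection{Small masses: proof of Theorem \ref{thm:law} 1)}

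We work in the discrete model. Here \emph{with high probability} refers to $n\to\infty$ and then $\Lambda\to\infty$. Call a unicycle \emph{large} if it ends with more than $n\Lambda^{-3}$ vertices. Fix a small $\eta>0$. By Theorem \ref{thm:fluid}, it suffices to show that the number of large unicycles is $(3\theta_p+O(\eta))\ln\Lambda$ with high probability. We use \eqref{eq:star} with $\eta/10$ in place of $\eta$.

Let $a=\Lambda^{1+2\eta}$ or $a=\Lambda^{1-\eta}$. By Proposition \ref{prop:A}, the compensator of the number of roots in $(-a,a]$ is within $O(1)$ in $L^1$ of $\frac12\ln a+\frac1{2p}\ln(X_n(a)+n^{-2/3})$. Its mean is $O(\ln a)$, so the martingale part has variance $O(\ln a)$. Hence, with high probability, there are $(3\theta_p+O(\eta))\ln\Lambda$ roots in $(-a,a]$.

\medskip
\noindent\emph{Lower bound.} Let $a=\Lambda^{1-\eta}$ and $\kappa=\Lambda^{-2+\eta}$. Since $q_s\le w_s/p$, Lemma \ref{lem:first} 3) shows that with high probability all the roots in $(-a,a]$ have mass larger than $\kappa$. Each of the corresponding unicycles then has $\nu_\Lambda$-measure $F\ge\kappa/X_n(\Lambda)\ge\Lambda^{-3+9\eta/10}$. By Lemma \ref{lem:mass}, its $\nu_\infty$-measure is less than $F/2$ with conditional probability at most $CS(\Lambda)/F\le C\Lambda^{-4\eta/5}$. There are $O(\ln\Lambda)$ such unicycles, so with high probability they are all large.

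\medskip
\noindent\emph{Upper bound.} Let $a=\Lambda^{1+2\eta}$ and $b=\Lambda^{1+\eta}$. By Lemma \ref{lem:mass} with $A=\Gel_a$, the total $\nu_\infty$-measure of the unicycles created after $a$ has conditional mean at most $S(a)/p=o(\Lambda^{-3})$. With high probability none of them is large.

Consider now those created up to $-a$. By \eqref{eq:trunc} with $k=b^{-2}n^{2/3}$, on $[-b,b]$ the process $\lambda\mapsto M_a(\lambda)\wedge b^{-2}$ has a drift at most $C/b$ times its value. With Lemma \ref{lem:first} 4), this gives
\[
\P\big(M_a(b)\ge b^{-2}\big)\le Cb^2\,\E[M_a(-b)]\le Cb/a\to0 .
\]
So with high probability their total $\nu_b$-measure is at most $2b^{-3}=o(\Lambda^{-3})$. By Lemma \ref{lem:mass} and Markov's inequality, with high probability none of them is large.

This proves the convergence. It holds almost surely along a subsequence, and $p\mapsto\theta_p$ is injective, so the laws $\mathsf Q_p$ are mutually singular. \hfill$\square$

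\subsection{The case $p=1$: proof of Theorem \ref{thm:law} 2)}

For $p=1$, the vertices of the gel are those which lie in the non-tree components of the multigraph of all the rings. We can therefore use generating functions and remove the last edge, as in Janson, Knuth, {\L}uczak and Pittel \cite{JKLP}.

A \emph{history} of size $g$ and excess $r\ge0$ is a sequence of $g+r$ pairs of distinct elements of $\{1,\dots,g\}$ whose multigraph has no tree component. Run the frozen dynamics along it, and let $Q$ be the number of ordered pairs of vertices which end in different unicycles. Given the vertex set of the gel at time $t$ and the number of rings inside it, the sequence of these rings is a uniform history. Define
\[
E_r(z)=\sum\frac{z^g}{g!\,(g+r)!},\qquad F_r(z)=\sum\frac{Q\,z^g}{g!\,(g+r)!},
\]
where the sums are over the histories of excess $r$, including the empty one for $r=0$, and put $E_{-1}=F_{-1}=0$. Let $\vartheta=z\frac{\dd}{\dd z}$ and $T=\sum_{k\ge1}k^{k-1}z^k/k!$.

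The last pair of a history is of one of three kinds.
\begin{itemize}
\item It is rejected, and $Q$ does not change.
\item It joins a tree of size $k$ to a gel of size $g$. If it falls in a unicycle of size $g_i$, then $Q$ increases by $2k(g-g_i)$. The sum of these increments over the $kg$ possible pairs is $2k^2Q$.
\item It is one of the $k(k-1)/2$ pairs inside a tree of size $k$, next to a gel of size $g$, and $Q$ increases by $2kg$.
\end{itemize}
This gives
\begin{align*}
(\vartheta+r)E_r&=\tfrac12(\vartheta^2-\vartheta)E_{r-1}+T\vartheta E_r+\tfrac12(\vartheta T-T)E_r,\\
(\vartheta+r)F_r&=\tfrac12(\vartheta^2-\vartheta)F_{r-1}+T\vartheta F_r+\tfrac12(5\vartheta T-T)F_r+(\vartheta^2T-\vartheta T)\,\vartheta E_r .
\end{align*}
Take $T$ as the variable, so that $\vartheta=\frac T{1-T}\frac{\dd}{\dd T}$. These are first order linear equations whose only finite singularities, at $T=0$ and $T=1$, are regular. By induction on $r$, the series $E_r$ and $F_r$ converge near $0$ and extend analytically to $T\in\mathbb C\setminus[1,\infty)$.

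Let $v=1-T\to0$. We have $\vartheta T\sim v^{-1}$, $\vartheta^2T\sim v^{-3}$ and $\vartheta v^{-\alpha}\sim\alpha v^{-\alpha-2}$. The solutions of the two homogeneous equations are of order $v^{-1/2}$ and $v^{-5/2}$. Equivalents of analytic functions in a sector can be differentiated in smaller sectors. So variation of constants gives, by induction and uniformly in $|\arg v|\le\alpha_0$ for each $\alpha_0<\pi$,
\[
E_r\sim e_rv^{-3r-1/2},\qquad F_r\sim f_rv^{-3r-9/2}.
\]
Here $e_0>0$, since $E_0=e^{-T/2}v^{-1/2}$, and
\[
3r\,e_r=\tfrac12\big(3r-\tfrac52\big)\big(3r-\tfrac12\big)e_{r-1},\qquad(3r+2)f_r=\tfrac12\big(3r+\tfrac32\big)\big(3r+\tfrac72\big)f_{r-1}+\big(3r+\tfrac12\big)e_r .
\]
The function $T$ maps $\mathbb C\setminus[1/e,\infty)$ analytically into $\mathbb C\setminus[1,\infty)$, and $v\sim\sqrt{2(1-ez)}$ at $z=1/e$. By the transfer theorem \cite[Chapter VI]{FS}, the mean of $Q/g^2$ over the histories of size $g$ and excess $r$ satisfies
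\[
\frac{[z^g]F_r}{[z^g]\vartheta^2E_r}\ \xrightarrow[g\to\infty]{}\ \omega_r:=\frac{f_r}{(3r+\frac12)(3r+\frac52)e_r}.
\]
The recurrences above become
\[
\omega_r=\frac{r(r+\frac12)(r+\frac76)}{(r+\frac16)(r+\frac23)(r+\frac56)}\,\omega_{r-1}+\frac1{9(r+\frac23)(r+\frac56)} .
\]
The product of the coefficients of index larger than $r$ converges to $\frac{\Gamma(r+7/6)\Gamma(r+5/3)\Gamma(r+11/6)}{\Gamma(r+1)\Gamma(r+3/2)\Gamma(r+13/6)}$. Hence $\omega_r$ tends to
\[
\omega=\frac19\sum_{r\ge0}\frac{\Gamma(r+\frac23)\Gamma(r+\frac76)}{r!\,\Gamma(r+\frac32)}\cdot\frac{\Gamma(r+\frac56)}{\Gamma(r+\frac{13}6)} .
\]
By the duplication formula the first quotient is $2^{2/3}\Gamma(2r+\frac43)/(2r+1)!$. The second is $\frac2{\Gamma(4/3)}\int_0^1z^{2r+2/3}(1-z^2)^{1/3}\dd z$. Since
\[
\sum_{r\ge0}\frac{\Gamma(2r+\frac43)}{(2r+1)!}z^{2r+1}=\frac{\Gamma(1/3)}2\Big((1-z)^{-1/3}-(1+z)^{-1/3}\Big),
\]
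the number $\omega$ is the integral in the statement.

We return to the graph. The excess of the gel at time $t_n(\lambda)$ is the number of rejected pairs, with compensator $\frac12\int_{-\infty}^\lambda X_n(s)(X_n(s)-n^{-2/3})\dd s$. For fixed $\lambda$ it is tight by Lemma \ref{lem:first}, while the size of the gel tends to infinity in probability. By \eqref{eq:star}, the excess tends to infinity in probability as $n\to\infty$ and then $\lambda\to\infty$. In this double limit we thus have $\E[1-\sum_\U\nu_\lambda(\U)^2]\to\omega$. With \eqref{eq:stab} and Theorem \ref{thm:fluid}, we obtain $1-\E[\sum_i(P^{(i)})^2]=\omega$. By exchangeability, this is the limiting probability that two given vertices end in different unicycles.

Finally, under $\mathrm{PD}(\theta)$ the number of masses larger than $x$ is equivalent to $\theta\ln(1/x)$, and the sum of the squared masses has mean $1/(1+\theta)$. If $\mathsf Q_1=\mathrm{PD}(\theta)$, part 1) would force $\theta=1/3$, hence $\omega=1/4$. But
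\[
\omega=\frac23\Big(1+\sum_{k\ge1}\frac{2^{-k}}{3k-1}\Big)-\frac{2^{5/3}\pi}{9\sqrt3}=0.8834\ldots-0.6398\ldots<\frac14 .
\]
Here we used the change of variable $x=(1+1/z)^{1/3}$ in the first half of the integral, and the second half is a Beta integral. \hfill$\square$

\section{Concluding remarks and open questions}\label{sec:open}

$\bullet$ \textbf{The law $\mathsf Q_p$.} By Theorem \ref{thm:law}, the only law $\mathrm{PD}(\theta)$ to which $\mathsf Q_p$ can be equal is $\mathrm{PD}(\theta_p)$. We expect equality to hold only for $p=1/2$, but we have excluded it only for $p=1$. For $p<1$, rejected edges join the gel to the forest, and the enumeration used above does not apply.

\medskip
\noindent$\bullet$ \textbf{Connectedness.} Theorem \ref{thm:number} suggests that the final graph is connected with probability of order $n^{-\theta_p}$. A proof along our lines would need exponential moments in Proposition \ref{prop:A}.

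\medskip
\noindent$\bullet$ \textbf{Rates $p>1$.} The model makes sense for any $p>0$ if $p$ is read as a rate \cite{Kr}. For $t<1$, a unicycle then grows on average like $(1-t)^{-p}$, whereas new unicycles have size $(1-t)^{-2}$. This heuristic suggests a change of behavior at $p=2$, beyond which the oldest unicycles would take over before the critical window.

\appendix
\section{Appendix: the gel in the critical window}

We prove Proposition \ref{prop:window}, using only Section \ref{sec:blocks} and Lemma \ref{lem:first} 1).

\medskip
\noindent\emph{Convergence of the rates.} Let $t=t_n(\lambda)$, $G=xn^{2/3}$ and $V=n-G$. By \eqref{eq:comp} and \eqref{eq:pib}, the process $X_n$ jumps by $kn^{-2/3}$, where $k=\lceil yn^{2/3}\rceil$, at rate $J_n(\lambda,x,y)\dd y$, with
\[
J_n(\lambda,x,y)=\frac{n^{1/3}}t\Big(\frac{k-1}2+pG\Big)B_1(k)\frac{b_{V-k}}{b_V}.
\]
Here $b$ is the compound Poisson law with L\'evy measure $(n/t)B_1(k)/k$, and its mean is $n/t$. It is the law of a sum of $\lfloor n/t\rfloor$ i.i.d.\ variables and of a tight independent term. So Gnedenko's local limit theorem \cite{GK} gives
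\[
\sup_{v\in\mathbb Z}\big|n^{2/3}b_v-\varphi\big(n^{-2/3}(v-n/t)\big)\big|\to0,
\]
uniformly for bounded $\lambda$. We deduce that $\int(y\wedge1)|J_n-J|\dd y\to0$, uniformly for bounded $(\lambda,x)$, by dominated convergence on $y\le1$ and Scheff\'e's lemma on $y>1$. The total jump rate is $O(n^{1/3})$, so the rounding of the jumps is negligible. Moreover $\varphi$ is positive and smooth, and $\varphi'$ is bounded and integrable. So $\int(y\wedge1)|\partial_xJ|\dd y$ is locally bounded.

Let $\mathcal P$ be a Poisson measure with Lebesgue intensity on $\R\times(0,\infty)^2$, and consider the equation
\[
\dd X(\lambda)=\int y\,\mathbf 1_{\{z\le J(\lambda,X(\lambda-),y)\}}\,\mathcal P(\dd\lambda,\dd y,\dd z).
\]
By the Lipschitz bound, it has a unique solution from any initial condition, up to explosion. Suppose that $X_n(-a)$ converges in law along a subsequence. Couple the initial values so that they converge, and drive $X_n$ by the same measure $\mathcal P$. Apply Gr\"onwall's lemma to $\E[1\wedge\sup|X_n-X|]$, the processes being stopped when one of them exceeds a given level. This shows that $X_n\to X$ uniformly in probability up to that time. By Lemma \ref{lem:first} 1) there is no explosion. A diagonal extraction over $a\to\infty$ now shows that every subsequence of $(X_n)$ has a further subsequence converging to a Markov process on $\R$ with rates \eqref{eq:J} and with $\E[X(\lambda)]\le1/(2\lambda^2)$ for $\lambda<0$.

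\medskip
\noindent\emph{Uniqueness.} We have $\varphi(x)=-\frac12e^{x^3/12}\big(x\mathrm{Ai}(x^2/4)+2\mathrm{Ai}'(x^2/4)\big)$, see \cite{CC,Viau}. The asymptotic expansion of the Airy function holds in a complex sector and can be differentiated. It shows that $\psi(z)=\varphi'(-z)/\varphi(-z)$ satisfies $\psi(z)\sim z^2/2$ and $\psi'(z)=O(z)$ as $z\to\infty$. With $z=x-\lambda$, the quotient of densities in \eqref{eq:J} is $\exp(-\int_z^{z+y}\psi)$. So, for $x\in[0,1]$ and $-\lambda$ large,
\[
\int_0^\infty y\,|\partial_xJ|\,\dd y\le\int_0^\infty\frac{e^{-z^2y/3}}{\sqrt{2\pi y}}\big(1+Cy(1+y)(z+y)\big)\dd y=\frac{\sqrt{3/2}}z+O(z^{-2})\le\frac3{2|\lambda|}.
\]
Take two processes $X,X'$ as above, and drive them by the same $\mathcal P$ from time $-a$ on. Let $\sigma\ge-a$ be the first time at which one of them exceeds $1$. For $-\lambda$ large and $a>|\lambda|$, Gr\"onwall's lemma and Markov's inequality give
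\[
\E\big|X(\lambda\wedge\sigma)-X'(\lambda\wedge\sigma)\big|\le a^{-2}(a/|\lambda|)^{3/2},\qquad\P(\sigma\le\lambda)\le\lambda^{-2}.
\]
Letting $a\to\infty$, we see that the laws of $X(\lambda)$ and $X'(\lambda)$ are within $\lambda^{-2}$ in total variation. By the Markov property, so are the laws of the two processes on $[\lambda,\infty)$. Letting $\lambda\to-\infty$ ends the proof. \hfill$\square$

\end{document}
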